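\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}

\newcommand{\CW}{\ensuremath{\mathsf{CW}}\xspace}
\newcommand{\CCW}{\ensuremath{\mathsf{CCW}}\xspace}
\newcommand{\ID}[1]{\ensuremath{\mathsf{ID}_{#1}}}
\newcommand{\maxID}{\ensuremath{\mathsf{ID}_{\max}}\xspace}
\newcommand{\SendCW}{\textup{send\textsf{CW}()}\xspace}
\newcommand{\SendCCW}{\textup{send\textsf{CCW}()}\xspace}
\newcommand{\WaitCW}{\textup{wait\textsf{CW}()}\xspace}
\newcommand{\WaitCCW}{\textup{wait\textsf{CCW}()}\xspace}
\newcommand{\Forward}{\textup{forward()}\xspace}
\newcommand{\leader}{\textsf{Leader}\xspace}
\newcommand{\nonleader}{\textsf{Non-Leader}\xspace}

\title{A Short Proof of Content-Oblivious Leader Election\\ on Oriented Rings}
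\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{content-oblivious} network, nodes communicate asynchronously by pulses, which are messages without content. Frei, Gelles, Ghazy, and Nolin (DISC 2024) proved that an oriented ring of unknown size~$n$ can elect a leader in this model, with quiescent termination, using $n(2\cdot\maxID+1)$ pulses, where \maxID is the largest ID.

We prove their theorem by means of a different algorithm, whose analysis needs a single lemma. The algorithm repeats a two-pulse handshake, and each node changes the order of this handshake once, in the round given by its ID. Every other node's change leaves the pulse counts intact, while that of the node with the largest ID terminates the ring. The proof is self-contained and gives the slightly smaller count of exactly $2n\cdot\maxID$ pulses.
\end{abstract}

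\section{Introduction}
\label{sec:intro}

How much can a network compute if noise destroys the content of every message? Censor-Hillel, Cohen, Gelles, and Sela~\cite{CCGS23} studied this question for asynchronous networks, where timing is of no help either and a node learns only the order in which pulses reach its ports. They showed that such \emph{content-oblivious} communication can simulate ordinary message passing on every 2-edge connected network with a designated leader, and they conjectured that the leader is indispensable.

Frei, Gelles, Ghazy, and Nolin~\cite{FGGN24} refuted the conjecture on oriented rings. Their main theorem states that, given unique IDs, a leader can be elected there with quiescent termination and message complexity $n(2\cdot\maxID+1)$. In this paper, we give a short proof of that theorem, in the following slightly stronger form.

\begin{restatable}{theorem}{LEoriented}
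\label{thm:main}
On oriented rings of unknown size $n$ with unique IDs, a leader can be elected by a deterministic content-oblivious algorithm that sends exactly $2n\cdot\maxID$ pulses and terminates quiescently, with the leader terminating last.
\end{restatable}

The difficulty is that a node which has counted up to its own ID must find out whether any larger ID remains. In~\cite{FGGN24}, this is done by running one stabilizing election in each direction and showing, with a pigeonhole argument on the IDs, that one of them lags behind the other. The analysis in the arXiv version comprises nine lemmas and four corollaries. Later algorithms~\cite{CCCDZ25a,FGGN26} count in synchronized steps and then run a separate test, for which they make room by doubling all IDs.

Our observation is that, on an oriented ring, the test can itself be a counting step, with the same four operations in a different order. A failed test then leaves nothing to repair, and IDs need no spacing. A successful test is at the same time the termination signal. It only remains to prove that, in each round but the last, one pulse crosses each link in each direction.

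\subsection{Quiescence and Composability}
\label{sec:composability}
An election is most useful if another algorithm can follow it, although pulses cannot say which algorithm they belong to. Frei et al.~\cite[Sec.~1.1]{FGGN24} use two properties to run the simulation of~\cite{CCGS23} after their election: no pulse of the election reaches a node that has terminated, and the leader terminates last. Our algorithm has both, so it can replace theirs in that application.

\subsection{Related Work}
\label{sec:relwork}
From~\cite{FGGN24} we keep the ideas of counting pulses up to one's own ID, relaying afterwards, and ending with a counterclockwise lap started by the leader. Turning defeated candidates into relays is classical in ring elections~\cite{DKR82,Peterson82}.

The algorithm closest to ours is that of Chalopin, Chang, Chen, Di~Luna, and Zhou~\cite{CCCDZ25a} for the harder case of non-oriented rings. After doubling its ID, a node exchanges that many pulses with both neighbors, in the manner of Awerbuch's $\alpha$-synchronizer~\cite{Awerbuch85}. It then checks whether it is the only competitor left. If so, it starts a termination phase; otherwise, it rebalances its pulse counts and becomes a relay. We owe to that work the plan of synchronized counting followed by a solitude test. The same authors also use two consecutive counterclockwise pulses as a termination signal, in an algorithm that needs a known bound on~$n$~\cite{CCCDZ25b}.

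Frei et al.~\cite{FGGN26} recently extended synchronized counting to Eulerian graphs, using $4|E|(\maxID+1)$ pulses. They analyze their algorithm in rounds with a fixed number of pulses per port, and they separate the rounds by a general composability theorem. We also argue round by round, a method that goes back to the communication-closed layers of Elrad and Francez~\cite{EF82}, but we need no such theorem. On rings, the algorithms of~\cite{CCCDZ25a,FGGN26} send about $4n\cdot\maxID$ pulses, so they do not yield the bound of~\cite{FGGN24}.

What we add is the reordered handshake, which merges testing, rebalancing, and announcing termination into one line of code, and the short analysis that this permits.

\subsection{Organization}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:LE} contains the algorithm and the entire proof, which invokes no outside result. Section~\ref{sec:conclusion} lists two open questions.

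\section{Preliminaries}
\label{sec:prelim}

We work in the model of~\cite{FGGN24}.

\paragraph{Notations.}
The ring has $n\ge1$ nodes. Each node $v$ knows its identifier $\ID{v}$, a positive integer held by no other node, and knows nothing about~$n$. The largest identifier is \maxID, and its owner is~$\ell$.

\paragraph{The content-oblivious computation model.}
Each link consists of two channels, one per direction. (For $n=1$ the link is a loop, and for $n=2$ there are two parallel links.) A channel delivers every pulse after an arbitrary finite delay and creates none. A delivered pulse waits in a queue, and we say that it is \emph{received} when the node removes it from there. Since pulses are indistinguishable, we may assume that those on one channel are received in the order in which they were sent. Every node eventually starts, and local computation takes no time.

An algorithm \emph{elects a leader} if, in every execution, all nodes terminate, one with output \leader and the others with output \nonleader. It terminates \emph{quiescently} if each node, before terminating, receives every pulse that is ever sent to it.

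\paragraph{Ring's orientation.}
The nodes agree on which direction is clockwise (\CW) and which is counterclockwise (\CCW). Pulses are named after the direction in which they travel. Thus a node sends \CW pulses to its clockwise neighbor and receives \CW pulses from its other neighbor.

\section{Leader Election in an Oriented Ring}
\label{sec:LE}

This section proves the main theorem, which we restate.
\LEoriented*

We use the following methods. The method \SendCW sends one \CW pulse, and \WaitCW blocks until a \CW pulse is queued and then receives it. The methods \SendCCW and \WaitCCW do the same for \CCW pulses. Finally, \Forward blocks until a pulse of \emph{either} direction is queued, receives it, and sends it on in its direction of travel; ties are broken in any fixed way. A program built from these methods is event-driven: the node stores the lengths of its two queues and, at the start and at each delivery, runs until it blocks.

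\subsection{Warm-up: A Handshake That Detects Solitude}
\label{sec:warmup}
We first explain the idea informally. Suppose that each remaining candidate performs the handshake
\[
\text{\SendCW;\quad \WaitCW;\quad \SendCCW;\quad \WaitCCW,}
\]
while all other nodes forward pulses. A candidate's \CCW pulse then acknowledges the \CW pulse of the candidate before it.

Now let one candidate $v$ send its \CCW pulse first, withhold its \CW pulse, and see what arrives. If another candidate exists, then $v$ gets no acknowledgment, because it has sent nothing to be acknowledged. So a \CW pulse arrives first. By forwarding it and awaiting the acknowledgment, $v$ completes the same four operations as everybody else. If $v$ is the only candidate, then its own \CCW pulse arrives first. The same two instructions now send this pulse around the ring a second time and absorb it. Every node sees two \CCW pulses and no \CW pulse, which tells it to stop.

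\subsection{Leader Election With Quiescent Termination}
\label{sec:algorithm}
In Algorithm~\ref{alg:le}, node $v$ performs this test in iteration $\ID{v}$. We call a node's $j$-th iteration its \emph{round}~$j$. Rounds are local, so different nodes may be in different rounds at the same time. In each round, a node is \emph{active}, the \emph{tester}, or a \emph{relay}, as marked in the code.

\begin{algorithm}[ht]
\caption{Leader Election by a Reordered Handshake, for Node $v$}
\label{alg:le}
\begin{algorithmic}[1]
\For{$j=1,2,3,\ldots$}
  \State \textbf{if} $j<\ID{v}$ \textbf{then} \SendCW; \WaitCW; \SendCCW; \WaitCCW
    \Comment{active}\label{line:active}
  \State \textbf{if} $j=\ID{v}$ \textbf{then} \SendCCW; \Forward; \WaitCCW
    \Comment{tester}\label{line:tester}
  \State \textbf{if} $j>\ID{v}$ \textbf{then} \Forward; \Forward
    \Comment{relay}\label{line:relay}
  \If{no \CW pulse was received in round $j$}
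    \State \textbf{terminate} with output \leader if $j=\ID{v}$, and \nonleader otherwise
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The following property can be read off from each of Lines~\ref{line:active}--\ref{line:relay}.
\begin{itemize}
\item[$(*)$] In a round that it completes, a node sends exactly two pulses, and in each direction it receives as many pulses as it sends.
\end{itemize}

\begin{lemma}
\label{lem:rounds}
In any execution of Algorithm~\ref{alg:le} and for every $j<\maxID$, every node sends and receives exactly one pulse of each direction in round~$j$ and then enters round $j+1$.
\end{lemma}

\begin{proof}
We use induction on $j$. By the hypothesis, which is vacuous for $j=1$, every node enters round~$j$ having sent and received exactly $j-1$ pulses of each direction. Hence, on each channel, the pulses sent in rounds before~$j$ are precisely those received in rounds before~$j$. We disregard them and consider only what each node does from its round~$j$ onward. Roles refer to round~$j$. Note that $\ell$ is active.

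\medskip\noindent
\emph{Step 1: No node sends two pulses in the same direction in round~$j$.}
Suppose otherwise, and consider the first moment at which some node $v$ does so. Clearly, $v$ is not active.
\begin{itemize}
\item Suppose that $v$ is the tester. Then it has received a \CCW pulse without having sent a \CW pulse. Let $w$ be the first active node clockwise from~$v$. As IDs are unique, all nodes strictly between $v$ and $w$ have IDs below~$j$, so from round~$j$ onward they only forward. The \CCW pulse therefore came from~$w$. But $w$ sends no \CCW pulse before receiving a \CW pulse, and that one must have come from $v$ through the same nodes, a contradiction.

\item Suppose that $v$ is a relay. Then it has received two pulses over one link, from a neighbor~$u$, and has sent nothing back over that link. By the choice of the moment, $u$ has not sent two pulses in the same direction in round~$j$. So $u$ has already completed round~$j$, sending one pulse in each direction. By $(*)$, it has also received one pulse of each direction, and hence one from $v$ over that link, a contradiction.
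\end{itemize}

\noindent
\emph{Step 2: Every node completes round~$j$.}
We first show, going clockwise from~$\ell$, that every node sends a \CW pulse in round~$j$. Active nodes do so at once. Let $v$ be any other node, and assume that its predecessor sends it a \CW pulse. If $v$ never sent a \CW pulse in round~$j$, then by Step~1 it would stay blocked in a call of \Forward forever. This is impossible, as the predecessor's pulse is eventually in its queue.

Consequently, every active node gets past \WaitCW and sends a \CCW pulse. The tester, if there is one, sends a \CCW pulse at once. The same argument as above, now going counterclockwise from~$\ell$, shows that every relay sends a \CCW pulse too. So every node sends both of its pulses, and every closing \WaitCCW returns.

Thus every node completes round~$j$ with one pulse sent in each direction. By $(*)$, it has received one pulse of each direction, so it does not terminate and enters round $j+1$.
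\end{proof}

It remains to follow a single pulse through the last round.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:rounds}, every node enters round \maxID, and the pulses sent in earlier rounds are precisely those received in earlier rounds. In round \maxID, node $\ell$ is the tester and all other nodes are relays. Hence $\ell$ creates one \CCW pulse, and every other send in this round forwards that pulse.

The pulse passes each relay once and returns to~$\ell$, which forwards it. On the second lap, each relay forwards it again and terminates with output \nonleader, having received no \CW pulse in this round. Finally, $\ell$ absorbs the pulse in \WaitCCW and terminates last, with output \leader.

Every pulse that was sent has now been received, so the termination is quiescent. Each of the $n$ nodes has sent two pulses in each of \maxID rounds, for a total of $2n\cdot\maxID$.
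\end{proof}

\section{Conclusion and Open Questions}
\label{sec:conclusion}
We have reproved the main theorem of~\cite{FGGN24}, with $n$ fewer pulses, by making the solitude test a reordering of an ordinary round.

The handshake relies on the orientation, and we do not know whether $2n\cdot\maxID+O(n)$ pulses also suffice for a terminating election on non-oriented rings. Our result also leaves open the gap between the linear dependence on \maxID and the logarithmic lower bound of~\cite{FGGN24} for rings of unknown size.

\end{document}
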